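\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\calN}{\mathcal N}
\newcommand{\calP}{\mathcal P}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}


\title{The five-point search for zeros of black box polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that if all zeros of a complex polynomial lie in the unit
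  disc, then one of them can be located to within $\delta$ by a
  deterministic algorithm that evaluates the modulus of the polynomial
  at $O(\log(1/\delta))$ points. The bound does not depend on the
  degree, and we show that its order is optimal even when exact values
  and derivatives are available. The proof rests on a growth estimate
  for five-point differences of arbitrary functions, which we obtain
  from high-order windows like those used by Haak and Schwenninger for the
  Hautus test. As applications, we approximate a complex zero of a
  lacunary polynomial in polynomial time, and we compute approximate
  eigenvectors in Banach spaces.
\end{abstract}

\maketitle

\section{Introduction}

Consider a polynomial
\[
  p(z)=a\prod_{k=1}^d (z-w_k),\qquad a\neq0,\quad d\ge1,\quad |w_k|\le 1,
\]
whose coefficients are hidden from us. We may choose points
$z_1,z_2,\ldots$ one after another and ask a black box for the values
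$p(z_j)$. Given $\delta>0$, the task is to name a point at distance at
most $\delta$ from one of the zeros. This is the natural setting when
$p$ is cheap to evaluate but expensive to expand, as happens for
determinants, for lacunary polynomials and for iterates of polynomial
maps. In the last two cases the degree can be exponential in the size
of the description. How many evaluations does the task require?

\medskip\noindent On the real line, a change of sign is located by
bisection in about $\log_2(1/\delta)$ steps, whatever the degree. In
the plane, the winding number takes the place of the change of sign,
but it does not lead to a comparable algorithm: Hirsch, Papadimitriou
and Vavasis \cite{HPV} showed that for Lipschitz maps the number of
evaluations must grow like a power of the inverse accuracy. For
polynomials, the subject goes back to the subdivision method of Weyl
\cite{Weyl} and to the complexity analysis of Smale \cite{Smale}. When
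the coefficients are given, nearly optimal algorithms are known, see
Renegar \cite{Renegar} and Pan \cite{Pan02}. They apply to a black box
after interpolation, at the price of $d+1$ evaluations. Newton's
method needs only values of $p'/p$, and Hubbard, Schleicher and
Sutherland \cite{HSS} constructed starting points from which it finds
all zeros, but its running time also grows with $d$.

\medskip\noindent Louis and Vempala \cite{LV} showed that far fewer
than $d$ evaluations can suffice. If all zeros are real, their
algorithm approximates the largest one with
$O(\log d\,\log(1/\delta))$ evaluations. For complex zeros, black box
algorithms have been developed by Pan \cite{Pan24,Pan23} and by Imbach
and Pan \cite{ImbachPan}. They rest on tests which exclude or count
zeros in a disc. As far as we know, the guarantees for these methods
either grow with the degree or with the number of zeros in the region
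searched, or rely on random choices or isolation assumptions. To our
knowledge it has remained open whether a deterministic algorithm can
find a zero of an arbitrary complex polynomial with a number of
evaluations polynomial in $\log d$ and $\log(1/\delta)$. We settle this
question in a stronger form. By Theorem~\ref{thm:suff},
$O(\log(1/\delta))$ evaluations of $|p|$ are sufficient, \emph{for all
degrees at once}, and by Theorem~\ref{thm:necess} this order cannot be
improved. Thus finding some complex zero costs, up to a constant
factor, as much as bisection. The algorithm never excludes a region,
and it offers no control over which zero is found.

\medskip\noindent Our averaging step has an analogue in control theory. To deduce
observability from the Hautus test, Haak and Schwenninger
\cite{HaakSchwenninger} average the orbit of a semigroup against a
window of order $m$, at all scales. The averages satisfy the relation
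that one would like to have, up to an error in which the window is
differentiated. Since
\begin{equation}\label{eq:gamma-window}
  \int_0^\infty \frac{g'(r)^2}{g(r)}\,\mathrm{d}r
  =\frac{4}{2m-1}\int_0^\infty g(r)\,\mathrm{d}r
  \qquad\text{for } g(r)=r^{2m}e^{-2r},
\end{equation}
this error has relative size $2/\sqrt{2m-1}$ regardless of the
operator, and it is absorbed by taking $m$ large. We apply a similar averaging
to five-point differences of a function on the plane, with a binomial
window that obeys the discrete counterpart of \eqref{eq:gamma-window}.
The outcome is Theorem~\ref{thm:growth}: the suitably normalised
five-point difference of \emph{any} function can be increased by a
fixed factor through a bounded change of position and scale. For
$\log|p|$, a greedy search along such changes must run into a zero.
Theorem~\ref{thm:growth} may be read as a finite form of the Liouville
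theorem behind the proof of Schauder estimates by scaling, for which
we refer to Simon \cite{Simon}.

\medskip\noindent The search needs only arithmetic operations and
comparisons, and it tolerates errors in the data. In
section~\ref{sec:algebraic} we apply it to straight-line programs, and
in section~\ref{sec:applications} to lacunary polynomials in the
Turing model and to resolvents of operators.

\section{Main result on five-point differences}

We begin with some notation. Let $\GG=\bigcup_{k\ge0}2^{-k}\ZZ[i]$ be
the set of dyadic points of the plane. A \emph{cross} is a pair
$c=(s,h)$, where $s\in\GG$ and $h$ is an integer power of two. Its
\emph{nodes} are the five points $s$, $s\pm h$ and $s\pm ih$. For a
function $F$ from $\GG$ to a normed space $X$, we put
\[
  \Delta_hF(s)=F(s+h)+F(s-h)+F(s+ih)+F(s-ih)-4F(s),
\]
and, for a fixed exponent $\alpha$,
\[
  \Psi_F(s,h)=h^{-\alpha}\,\norm{\Delta_hF(s)}.
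\]
A finite set $\calN$ of crosses assigns to every cross its
\emph{neighbours}
\[
  \calN(s,h)=\{(s+h\sigma,\,h\kappa):\ (\sigma,\kappa)\in\calN\}.
\]

\medskip\noindent We write $\tau_zF(s)=F(s+z)$. By a \emph{kernel} we
mean a finite real combination $k=\sum_z k_z\tau_z$ with $z\in\GG$, and
we put $\norm{k}_1=\sum_z|k_z|$. Kernels commute, the norm
$\norm{\cdot}_1$ is submultiplicative, and
\begin{equation}\label{eq:kernel}
  \norm{kF(s)}\le\norm{k}_1\,\max_{k_z\neq0}\norm{F(s+z)}.
\end{equation}
In particular, $\Delta_h$ is a kernel with $\norm{\Delta_h}_1=8$.

\begin{theorem}\label{thm:growth}{\bf (Growth of five-point differences)}
  Let $2<\alpha<4$. There are a finite set $\calN$ of crosses and a
  number $\theta>1$, both depending only on $\alpha$, such that
  \begin{equation}\label{eq:growth}\tag{G}
    \max_{c'\in\calN(c)}\Psi_F(c')\ \ge\ \theta\,\Psi_F(c)
  \end{equation}
  for every normed space $X$, every function $F:\GG\to X$ and every
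  cross $c$.
\end{theorem}
\begin{proof}
  Replacing $F$ by $z\mapsto F(s+hz/2)$, we may assume that $c=(0,2)$.
  Put $\lambda=2^\alpha$. The assumption on $\alpha$ says that
  \[
    \gamma:=20\lambda-\lambda^2-64=(\lambda-4)(16-\lambda)>0.
  \]
  Let $N\ge2$ be a power of two and $m\ge2$ an integer, both to be
  chosen at the end, and let $\varepsilon=1/N$. As neighbours of $(0,2)$
  we take the crosses
  \begin{equation}\label{eq:neighbours}
    (s,h),\qquad h\in\{\varepsilon,1,2,4\},\quad s\in\varepsilon\ZZ[i],\quad
    |s|\le 2m\varepsilon+3.
  \end{equation}
  Let $M$ be the maximum of $\Psi_F$ on this set. Then
  $\norm{\Delta_hF(s)}\le Mh^\alpha$ for all crosses
  \eqref{eq:neighbours}, and no other crosses occur below.

  \medskip\noindent\emph{Step 1: }
  We relate three consecutive scales. With $U=\tau_1+\tau_{-1}$ and
  $V=\tau_i+\tau_{-i}$ we have
  \[
    \Delta_1=U+V-4,\qquad \Delta_2=U^2+V^2-8,\qquad
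    \Delta_4=U^4+V^4-4U^2-4V^2.
  \]
  It follows that
  \begin{equation}\label{eq:three-scales}
    (24-UV)\Delta_2-\Delta_4=(U+V+4)(12+UV-U^2-V^2)\Delta_1.
  \end{equation}
  Indeed, in terms of $S=U+V$ and $P=UV$, both sides are equal to
  $(S^2-16)(12+3P-S^2)$. We rewrite \eqref{eq:three-scales} as
  \begin{equation}\label{eq:recurrence}
    20\,\Delta_2=\Delta_4+64\,\Delta_1+a\Delta_2+b\Delta_1,
  \end{equation}
  where
  \[
    a=UV-4,\qquad b=(U+V+4)(12+UV-U^2-V^2)-64.
  \]
  The kernels $a$ and $b$ are supported on Gaussian integers $z$ with
  $|\Re z|+|\Im z|\le3$, and they satisfy $\norm{a}_1\le8$ and
  $\norm{b}_1\le256$. Setting $U=V=2$ shows that the coefficients of
  each sum to zero.

  Without the last two terms, \eqref{eq:recurrence} would give
  $20\lambda\Psi_F(0,2)\le(\lambda^2+64)M$, and the theorem would follow
  from $\gamma>0$. These terms are not small, but they become small
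  after averaging against a window of high order.

  \medskip\noindent\emph{Step 2: }
  Consider the kernels
  \[
    W=1+\tfrac14\Delta_\varepsilon
     =\tfrac14(\tau_\varepsilon+\tau_{-\varepsilon}
       +\tau_{i\varepsilon}+\tau_{-i\varepsilon}),
    \qquad W_m=W^{2m-2},
  \]
  which have $\norm{\cdot}_1$-norm one, and put
  \[
    P_m(h)=W_m\Delta_hF(0),\qquad E_m=W_m(a\Delta_2+b\Delta_1)F(0).
  \]
  By \eqref{eq:recurrence} and \eqref{eq:kernel},
  \begin{equation}\label{eq:averaged}
    20\,\norm{P_m(2)}\le\norm{P_m(4)}+64\,\norm{P_m(1)}+\norm{E_m}
    \le(\lambda^2+64)M+\norm{E_m}.
  \end{equation}
  To estimate $E_m$, let $\zeta=\varepsilon(1+i)/2$ and
  $B_\zeta=\frac12(\tau_\zeta+\tau_{-\zeta})$. Then
  $W=B_\zeta B_{\bar\zeta}$, so that $W_m$ is a product of two binomial
  windows. Lemma~\ref{lem:binomial} gives
  \[
    \norm{(\tau_\omega-1)W_m}_1\le\frac{2}{\sqrt{2m-1}},
    \qquad \omega\in\{\pm2\zeta,\pm2\bar\zeta\}.
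  \]
  Since $1=\frac N2(2\zeta+2\bar\zeta)$ and
  $i=\frac N2(2\zeta-2\bar\zeta)$, each point $z$ in the support of $a$
  or $b$ is a sum of at most $3N$ such numbers $\omega$. By telescoping,
  $\norm{(\tau_z-1)W_m}_1\le 6N/\sqrt{2m-1}$. As the coefficients sum
  to zero, we may write $a=\sum_za_z(\tau_z-1)$, and likewise for $b$.
  Hence
  \begin{equation}\label{eq:error}
    \norm{E_m}\le\frac{6N}{\sqrt{2m-1}}\,(8\lambda+256)\,M
    \le\frac{2304\,N}{\sqrt{2m-1}}\,M.
  \end{equation}

  \medskip\noindent\emph{Step 3: }
  The difference between $\Delta_2F(0)$ and its average is controlled
  by the finest scale. We have
  \[
    (1-W_m)\Delta_2=-\frac14\sum_{j=0}^{2m-3}W^j\Delta_2\,\Delta_\varepsilon .
  \]
  Since $\norm{W^j\Delta_2}_1\le8$, it follows from \eqref{eq:kernel} that
  \begin{equation}\label{eq:fine-scale}
    \norm{\Delta_2F(0)-P_m(2)}\le 4m\,N^{-\alpha}M.
  \end{equation}

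  \medskip\noindent\emph{Step 4: }
  Let $m=\mu N^2$ with a positive integer $\mu$. Then
  $\sqrt{2m-1}\ge\sqrt\mu\,N$, and \eqref{eq:averaged},
  \eqref{eq:error} and \eqref{eq:fine-scale} yield
  \[
    20\lambda\,\Psi_F(0,2)\le
    \Bigl(20\lambda-\gamma+\frac{2304}{\sqrt\mu}+80\,\mu N^{2-\alpha}\Bigr)M.
  \]
  We first choose $\mu$ such that $2304/\sqrt\mu\le\gamma/4$. Since
  $\alpha>2$, we can then choose $N$ such that
  $80\mu N^{2-\alpha}\le\gamma/4$. This proves \eqref{eq:growth} with
  $\theta=20\lambda/(20\lambda-\gamma/2)$.
\end{proof}

\begin{remark}
  The set $\calN$ produced by this proof is enormous. For a particular
  exponent, it can be made much smaller by tuning the window by hand.
  Let $2^\alpha=10$, and multiply \eqref{eq:three-scales} by the window
  $24+UV$. This gives
  \[
    576\,\Delta_2=U^2V^2\Delta_2+(24+UV)\Delta_4+k\Delta_1,
  \]
  where the kernel $k$ has the symmetries of the square and the
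  following non-zero coefficients.
  \[
    \begin{array}{c|ccccccccc}
      z   & 0 & 1 & 1+i & 2 & 2+i & 2+2i & 3 & 3+i & 4+i\\ \hline
      k_z & 784 & 234 & 120 & -88 & 8 & 4 & -24 & -4 & -1
    \end{array}
  \]
  Thus $\norm{k}_1=2768$ and
  $5760\,\Psi_F(0,2)\le(160+2800+2768)M$, so that \eqref{eq:growth}
  holds with $59$ neighbours and $\theta=180/179$. We make no claim
  about practical efficiency.
\end{remark}

Neither endpoint of the range of exponents can be included.

\begin{proposition}
  Theorem~\ref{thm:growth} fails for $\alpha=2$ and for $\alpha=4$.
\end{proposition}
\begin{proof}
  For $F(s)=|s|^2$ we have $\Delta_hF=4h^2$, and for $F(s)=s^4$ we have
  $\Delta_hF=4h^4$. With the respective exponent, $\Psi_F$ is a
  non-zero constant.
\end{proof}

\section{Main results on polynomials}

\subsection{The search and the oracles.}
From now on we fix $\alpha=\log_210\in(3,4)$, together with $\calN$ and
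$\theta$ as in Theorem~\ref{thm:growth}. The \emph{five-point search}
for $F$ starts at a given cross $c_0=(s_0,h_0)$. In round $j$ it moves
to a cross $c_j=(s_j,h_j)\in\calN(c_{j-1})$ at which $\Psi_F$ is
largest, ties being broken by a fixed ordering of $\calN$. Each round
uses at most $5|\calN|$ values of $F$. By \eqref{eq:growth}, and since
$\calN$ is finite, there is an absolute integer $L\ge1$ such that
\begin{equation}\label{eq:search}
  \Psi_F(c_j)\ge\theta^j\,\Psi_F(c_0)
  \qquad\text{and}\qquad
  2^{-Lj}h_0\le h_j\le 2^{Lj}h_0 .
\end{equation}
For fixed $c_0$, all points used in the first $j\ge1$ rounds have
$O(j)$ binary digits. No regularity of $F$ is needed, so
\eqref{eq:search} holds for erroneous data as well.

\medskip\noindent Let $\calP$ denote the set of non-constant complex
polynomials with all zeros in the closed unit disc. For $p\in\calP$ of
degree $d$, with zeros $w_1,\ldots,w_d$, we write $Z(p)$ for the set of
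zeros and put
\[
  u_p(z)=\frac1d\log|p(z)|.
\]
The product of the four numbers $s+i^nh-w$, $0\le n\le3$, is
$(s-w)^4-h^4$. If no node of $(s,h)$ is a zero, we therefore have
\begin{equation}\label{eq:wavelet}
  \Delta_hu_p(s)=\frac1d\sum_{k=1}^d\log\Bigl|1-\frac{h^4}{(s-w_k)^4}\Bigr|.
\end{equation}

\begin{definition}
  A \emph{deterministic algorithm with $k$ evaluations} chooses points
  $z_1,\ldots,z_k$ and an output $z_{k+1}$, each as a function of the
  answers received so far.

  An \emph{$(\eta,\delta)$-oracle} for $p$ answers a query $z\in\GG$
  either by a real number $\tilde u(z)$ with
  $|\tilde u(z)-u_p(z)|\le\eta$, or by a correct statement that
  $\dist(z,Z(p))\le\delta$.
\end{definition}

\subsection{Main results on the number of evaluations}
We start with the lower bound. It allows unlimited computation and
exact answers, so it does not follow from counting bits. The idea is to
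sweep the zeros away from each query while keeping the earlier answers.
This is an exact polynomial version of classical balayage, for which
see \cite[Section~II.4]{SaffTotik}.

\begin{theorem}\label{thm:necess}{\bf (Necessity of logarithmically many evaluations)}\hfill\\
  Let $k,\ell\ge1$ and $d=(3\ell k+1)^{k+1}$. Consider a deterministic
  algorithm with $k$ evaluations that knows $d$ and receives the exact
  values $p(z_j),p'(z_j),\ldots,p^{(\ell-1)}(z_j)$ at each query. Then
  there is a monic $p\in\calP$ of degree $d$ for which the output
  satisfies
  \[
    \dist(z_{k+1},Z(p))>7^{-(k+1)}.
  \]
  In particular, accuracy $\delta$ on all of $\calP$ requires
  $k>\log_7(1/\delta)-1$.
\end{theorem}
\begin{proof}
  Put $N=3\ell k+1$, $\rho_j=7^{-j}$ and $q_0(z)=z$. When the algorithm
  has chosen $z_j$, where $1\le j\le k+1$, we construct a monic
  polynomial $q_j$ of degree $N^j$ such that
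  \begin{enumerate}
  \item[(a)] all zeros of $q_j$ have modulus at most $1-\rho_j$;
  \item[(b)] $\dist(z_n,Z(q_j))>\rho_j$ for $1\le n\le j$;
  \item[(c)] $q_j-q_{j-1}^N$ vanishes to order at least $\ell$ at
    $z_1,\ldots,z_{j-1}$.
  \end{enumerate}
  Note that (a) and (b) hold for $j=0$. We answer the $j$-th query
  according to $p_j=q_j^{N^{k+1-j}}$, which has degree $d$. Since
  $q_j-q_{j-1}^N$ divides $p_j-p_{j-1}$, property (c) shows that
  $p=p_{k+1}$ agrees with all answers given. The theorem then follows
  from (a) and (b).

  \medskip\noindent\emph{Construction of $q_j$.}
  Write $\rho=\rho_j$. Let $g$ be the monic factor of $q_{j-1}$ that
  collects the zeros in the disc $|z-z_j|\le\rho$, and let $\nu$ be its
  degree. If $\nu=0$, we take $q_j=q_{j-1}^N$. Assume that $\nu\ge1$.
  Properties (a) and (b) for $q_{j-1}$ then give
  \begin{equation}\label{eq:far}
    |z_j|\le1-6\rho\qquad\text{and}\qquad |z_n-z_j|>6\rho\quad(n<j).
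  \end{equation}
  We define
  \[
    Q(z)=\prod_{n<j}\Bigl(\frac{z-z_n}{z_j-z_n}\Bigr)^{\ell},\qquad
    G=g^N-(3\rho)^{N\nu}Q,\qquad
    q_j=G\cdot(q_{j-1}/g)^N.
  \]
  The degree $r=\ell(j-1)$ of $Q$ satisfies $3r<N\nu$. Hence $q_j$ is
  monic of degree $N^j$, and (c) is clear.

  \medskip\noindent\emph{The zeros of $G$.}
  Let $x=|z-z_j|/\rho$. If $x\le1$, then $|g(z)|\le(2\rho)^\nu$ and
  $|Q(z)|\ge(5/6)^r$. Since $(3/2)^{N\nu}>(6/5)^r$, we get $G(z)\neq0$.
  If $x\ge5$, then $|g(z)|\ge((x-1)\rho)^\nu$ and
  $|Q(z)|\le(1+x/6)^r\le((x-1)/2)^r$. Consequently,
  \[
    \frac{(3\rho)^{N\nu}|Q(z)|}{|g(z)|^N}
    \le\Bigl(\frac3{x-1}\Bigr)^{N\nu-r}\Bigl(\frac32\Bigr)^r
    \le\Bigl(\frac34\Bigr)^{2r+1}\Bigl(\frac32\Bigr)^r<1,
  \]
  and again $G(z)\neq0$. So all zeros of $G$ lie in the annulus
  $\rho<|z-z_j|<5\rho$, and by \eqref{eq:far} they satisfy (a) and (b).
  The other zeros of $q_j$ are zeros of $q_{j-1}$ at distance more than
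  $\rho$ from $z_j$, for which (a) and (b) hold as well.
\end{proof}

We now turn to the matching upper bound.

\begin{theorem}\label{thm:suff}{\bf (Sufficiency of logarithmically many evaluations)}\hfill\\
  There are an absolute constant $K$ and a deterministic algorithm with
  the following property. For $0<\delta\le\frac12$ and $p\in\calP$, it
  evaluates $|p|$ at no more than $K\log(1/\delta)$ points and returns a
  point $t$ with
  \[
    \dist(t,Z(p))\le\delta.
  \]
  It uses no other information on $p$, not even the degree. All queries
  are points of $\GG$ with $O(\log(1/\delta))$ binary digits, and the
  conclusion remains true if the evaluations are replaced by calls to a
  $(\delta^K,\delta)$-oracle.
\end{theorem}
\begin{proof}
  Let $J$ be the least integer with $\theta^J>1280\,\delta^{-4}$, and
  let $\eta=2^{-4LJ-4}$. Then $J=O(\log(1/\delta))$, and
  $\eta\ge\delta^K$ if $K$ is large enough. It is therefore sufficient
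  to work with an $(\eta,\delta)$-oracle and $O(J)$ queries.

  \medskip\noindent\emph{Step 1: }
  The algorithm runs $J$ rounds of the five-point search for the
  answers $\tilde u$, starting at $c_0=(0,2)$. Answers are stored, so
  that no point is asked twice. If the oracle states that a query is
  within $\delta$ of a zero, we return that query. Otherwise, we return
  a node $t$ of the last cross $c_J=(s,h)$ at which $\tilde u$ is
  smallest.

  If exact values of $|p|$ are available, we stop when one of them
  vanishes, and otherwise use $\log|p|$ in place of $\tilde u$.
  Multiplication of $\tilde u$ by a positive constant affects no choice
  made by the algorithm. So this is the case $\tilde u=u_p$, and the
  degree is not needed.

  \medskip\noindent\emph{Step 2: }
  Assume that all $J$ rounds are completed, and extend $\tilde u$ by
  zero to the points of $\GG$ that were not asked. Since $|w_k|\le1$,
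  formula \eqref{eq:wavelet} gives $\Delta_2u_p(0)\ge\log15$. As
  $8\eta\le\frac12$, we get $\Delta_2\tilde u(0)\ge2$, that is,
  $\Psi_{\tilde u}(c_0)\ge\frac15$. By \eqref{eq:search},
  \begin{equation}\label{eq:large}
    \Psi_{\tilde u}(s,h)>256\,\delta^{-4}
    \qquad\text{and}\qquad
    \eta\le h^\alpha\le(h/\delta)^\alpha .
  \end{equation}

  \medskip\noindent\emph{Step 3: }
  Suppose that $\dist(t,Z(p))>\delta$, and consider first the case
  $h\le\delta/3$. Then $|s-w_k|>2\delta/3\ge2h$ for all $k$. For
  $|y|\le\frac1{16}$ we have
  $\bigl|\log|1-y|\bigr|\le\frac{16}{15}|y|$. Hence \eqref{eq:wavelet}
  yields
  \[
    |\Delta_h\tilde u(s)|
    \le\frac{16}{15}\Bigl(\frac{3h}{2\delta}\Bigr)^4+8\eta
    \le6\,(h/\delta)^\alpha+8\eta .
  \]
  Now let $h>\delta/3$. Every node $t'$ of $(s,h)$ satisfies
  $|t'-w_k|\le|t-w_k|\,(1+2h/\delta)$ for all $k$, and so
  $u_p(t')-u_p(t)\le2h/\delta$. By the choice of $t$, it follows that
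  \[
    0\le\tilde u(t')-\tilde u(t)\le2h/\delta+2\eta .
  \]
  The five values of $\tilde u$ thus lie in an interval of this length,
  whence
  \[
    |\Delta_h\tilde u(s)|\le8h/\delta+8\eta\le216\,(h/\delta)^\alpha+8\eta .
  \]

  \medskip\noindent\emph{Step 4: }
  In both cases, the second inequality in \eqref{eq:large} gives
  $\Psi_{\tilde u}(s,h)\le224\,\delta^{-\alpha}$. This contradicts the
  first inequality, so $\dist(t,Z(p))\le\delta$.
\end{proof}

\begin{remark}
  There is no bound independent of the degree for two equations in two
  unknowns, even under the promise that there is exactly one solution
  and that it lies in the unit ball. By composing shears, any finite
  list of distinct points of $\CC^2$ can be mapped to any other list of
  the same length by a polynomial automorphism. A black box may
  therefore answer $(j,0)$ to the $j$-th new query. At the end, these
  answers are consistent with an automorphism that vanishes at any
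  prescribed point which has not been asked.
\end{remark}

\subsection{An algebraic formulation of the search}\label{sec:algebraic}\hfill\\
The logarithms in the algorithm can be avoided. For a cross $c=(s,h)$,
let $Y(c)$ be the larger of the number
\[
  \frac{|p(s+h)\,p(s-h)\,p(s+ih)\,p(s-ih)|^2}{|p(s)|^8}
\]
and its reciprocal. If $c=(s,2^k)$ and $c'=(s',2^{k'})$ with $k\le k'$,
then
\[
  \Psi_{u_p}(c)\le\Psi_{u_p}(c')
  \quad\Longleftrightarrow\quad
  Y(c)^{10^{k'-k}}\le Y(c').
\]
Within one round, $k'-k$ is bounded by an absolute constant. Apart from
the evaluations, a round therefore costs a bounded number of real
arithmetic operations and comparisons. Applying Theorem~\ref{thm:suff}
to $z\mapsto p(Rz)$, we obtain the following.

\begin{coro}\label{coro:slp}
  Let $p$ be a non-constant polynomial computed by a straight-line
  program with $n\ge1$ additions, subtractions and multiplications, and
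  assume that its zeros have modulus at most $R$. For
  $0<\delta\le R/2$, a point within $\delta$ of a zero can be computed
  deterministically with $O(n\log(R/\delta))$ real arithmetic operations
  and comparisons.
\end{coro}

The degree here can be as large as $2^n$. The corollary counts exact
operations. If the constants of the program are Gaussian integers and
$R,\delta$ are rational, every comparison is a sign test for an integer
given by a straight-line program. In the Turing model, the algorithm
then runs in polynomial time with an oracle for the problem PosSLP of
\cite{ABKM}.

\section{Applications and consequences}\label{sec:applications}

\subsection{Zeros of lacunary polynomials}
A lacunary polynomial
\begin{equation}\label{eq:lacunary}
  p(z)=\sum_{j=1}^n a_jz^{k_j},\qquad
  a_j\in\ZZ[i],\quad 0<|a_j|\le2^\beta,\quad 0\le k_1<\cdots<k_n=d,
\end{equation}
is specified by its non-zero coefficients and by its exponents in
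binary. For integer coefficients, Cucker, Koiran and Smale \cite{CKS}
found the integer zeros in polynomial time, and Jindal and Sagraloff
\cite{JindalSagraloff} computed small discs that cover the real zeros.
On the other hand, Plaisted \cite{Plaisted} proved that it is NP-hard
to decide whether there is a zero of modulus one. More recently, Aldi,
Gharibian and Rudolph \cite{AGR} based a class of total search problems
on the approximation of a complex zero of such a polynomial. Their
problem also prescribes a bound on the modulus of the zero, and we do
not address that constraint. Without it, the problem is solvable in
polynomial time, and no oracle is needed.

\begin{proposition}
  Given a non-constant polynomial \eqref{eq:lacunary} with an integer
  $\beta\ge0$, and an integer $b\ge1$, a point within $2^{-b}$ of a
  complex zero of $p$ can be computed by a deterministic Turing machine
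  in time polynomial in $n$, $\log d$, $\beta$ and $b$.
\end{proposition}
\begin{proof}
  We may assume that $k_1=0$, since otherwise the origin is a zero. By
  Cauchy's bound, all zeros have modulus at most $R=2^{\beta+1}$. We
  apply Theorem~\ref{thm:suff} to $z\mapsto p(Rz)$ with
  $\delta=2^{-b}/R$, and we put $\eta=\delta^K$. It remains to implement
  the oracle. Given $z\in\GG$ with $O(b+\beta)$ digits, we must either
  compute $\frac1d\log|p(z)|$ to within $\eta$, or state correctly that
  $p$ has a zero within $2^{-b}$ of $z$. The case $z=0$ is trivial.

  \medskip\noindent\emph{A test for cancellation.}
  Let $z\neq0$ and $T=\max_j|a_jz^{k_j}|$. By Lemma~\ref{lem:lacunary},
  we can compute a power of two $\sigma\le1$, with $\log(1/\sigma)$
  polynomially bounded, such that
  \begin{equation}\label{eq:cancellation}
    |p(z)|<\sigma T\quad\Longrightarrow\quad \dist(z,Z(p))\le2^{-b}.
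  \end{equation}

  \medskip\noindent\emph{Evaluation.}
  We compute the terms $a_jz^{k_j}$ by repeated squaring in floating
  point arithmetic, and add them. The exponents are integers of
  polynomial length. With mantissas of $O(\log(2nd/(\eta\sigma)))$ bits,
  we obtain in polynomial time numbers $\tilde p$ and $\tilde T$ with
  \[
    |\tilde p-p(z)|\le\frac{\eta\sigma T}{64}
    \qquad\text{and}\qquad
    \frac T2\le\tilde T\le2T.
  \]
  If $|\tilde p|\le\sigma\tilde T/4$, then $|p(z)|<\sigma T$, and
  \eqref{eq:cancellation} shows that a zero is near. Otherwise
  $|\tilde p|>\sigma T/8$, so that $|p(z)/\tilde p-1|\le\eta/8$ and
  $\bigl|\log|\tilde p|-\log|p(z)|\bigr|\le\eta/4$. In this case we
  return a dyadic approximation of $\frac1d\log|\tilde p|$ with error at
  most $\eta/2$, which is computable in polynomial time.
\end{proof}

\subsection{Approximate eigenvectors}
The averages in \cite{HaakSchwenninger} are approximate eigenvectors,
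in the mean, however far the generator is from being normal. Since
Theorem~\ref{thm:growth} holds for vector-valued functions, the search
finds such a vector among rational functions of a bounded operator. For
matrices, Banks, Garza-Vargas and Srivastava \cite{BGS} analysed a
search based on inverse iteration, using a priori bounds on the
eigenvector condition number and the eigenvalue gaps. In exact
arithmetic we need no such bounds.

\begin{proposition}
  Let $A$ be an operator on a complex Banach space with $\norm{A}\le1$,
  let $\norm{v}=1$ and $0<\delta\le\frac12$. Computing $(A-z)^{-1}v$ at
  $O(\log(1/\delta))$ points $z$, one either meets a point of the
  spectrum, or finds $z\in\CC$ and $x\neq0$ with
  $\norm{(A-z)x}\le\delta\norm{x}$.
\end{proposition}
\begin{proof}
  We run the search for $F(z)=(A-z)^{-1}v$ from $c_0=(0,1)$, assuming
  that no query lies in the spectrum. For a cross $(s,h)$ with nodes
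  $z_1,\ldots,z_5$, let $x_0=v$ and $x_j=(A-z_j)^{-1}x_{j-1}$. These
  vectors are divided differences of $F$, and partial fractions give
  $\Delta_hF(s)=4h^4x_5$. For $c_0$ we have $\norm{x_5}\ge\frac1{16}$, so
  $\Psi_F(c_0)\ge\frac14$.

  Suppose that $\norm{x_{j-1}}>\delta\norm{x_j}$ for $1\le j\le5$. If
  $h\le8$, then
  $\Psi_F(s,h)=4h^{4-\alpha}\norm{x_5}\le32\,\delta^{-5}$. If $h>8$, at
  least four nodes have modulus at least $h/2$, and there the resolvent
  has norm at most $4/h$. Thus $\norm{x_5}\le\delta^{-1}(4/h)^4$, and the
  same bound on $\Psi_F$ follows. By \eqref{eq:search}, this bound is
  violated after $O(\log(1/\delta))$ rounds. For some $j$ we then have
  $\norm{(A-z_j)x_j}=\norm{x_{j-1}}\le\delta\norm{x_j}$.
\end{proof}

\appendix

\section{Binomial windows and lacunary sums}

The first lemma is classical. Its proof contains the discrete
counterpart of \eqref{eq:gamma-window}.

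\begin{lemma}\label{lem:binomial}
  For $\zeta\in\GG\setminus\{0\}$, $n\ge0$ and
  $B_\zeta=\frac12(\tau_\zeta+\tau_{-\zeta})$, we have
  \[
    \norm{(\tau_{\pm2\zeta}-1)B_\zeta^n}_1\le\frac2{\sqrt{n+1}}.
  \]
\end{lemma}
\begin{proof}
  By symmetry we may take the sign $+$. Let $g_n(j)=2^{-n}\binom nj$.
  The coefficients of the kernel are
  \[
    g_n(j-1)-g_n(j)=2\,g_{n+1}(j)\,\frac{2j-n-1}{n+1},\qquad 0\le j\le n+1.
  \]
  Since $\sum_jg_{n+1}(j)(2j-n-1)^2=n+1$, we obtain
  \[
    \sum_{j=0}^{n+1}\frac{(g_n(j-1)-g_n(j))^2}{g_{n+1}(j)}=\frac4{n+1}.
  \]
  The claim follows from the Cauchy--Schwarz inequality and
  $\sum_jg_{n+1}(j)=1$.
\end{proof}

The second lemma quantifies the well-known fact that a non-zero root of
a polynomial with $n$ terms has multiplicity less than $n$.

\begin{lemma}\label{lem:lacunary}
  Let $p$ be as in \eqref{eq:lacunary} with $d\ge1$, let $0<\rho\le1$, and
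  assume that $\dist(z,Z(p))>\rho$. Then
  \[
    \max_j|a_jz^{k_j}|\le e\,\Lambda^{n-1}|p(z)|,
    \qquad\text{where}\quad \Lambda=d+\frac{nd\,(1+|z|)}{\rho}.
  \]
\end{lemma}
\begin{proof}
  Let $r=\rho/d$. Factorising $p$, we see that
  $|p(w)|\le(1+1/d)^d|p(z)|\le e|p(z)|$ for $|w-z|\le r$. Consider the
  operators $D_l=w\frac{\mathrm d}{\mathrm dw}-k_l$. If a polynomial $f$
  is bounded by $M$ on the disc about $z$ of radius $r'\in(r/n,r]$, then
  Cauchy's estimate shows that $D_lf$ is bounded by $\Lambda M$ on the
  disc of radius $r'-r/n$. We apply this $n-1$ times to
  \[
    \Bigl(\prod_{l\neq j}D_l\Bigr)p(w)=a_jw^{k_j}\prod_{l\neq j}(k_j-k_l)
  \]
  and evaluate at $w=z$. The last product is a non-zero integer.
\end{proof}

\end{document}
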